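\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Energy decay for a structure acoustics model]
{A short proof of energy decay for a structure acoustics model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a semilinear wave equation in a bounded domain of $\R^3$, coupled
to a clamped plate on a flat part of the boundary, with nonlinear damping and a
source term in each equation. Feng, Guo and Rammaha proved that potential well
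solutions of this system are global and that, in a subset of the well, their
energy decays exponentially or algebraically. We give a short proof of both
results. The decay rates come from one differential inequality which is linear
in the energy and contains a free parameter. A constant parameter gives the
exponential rate, and a parameter growing linearly in time gives the algebraic
rate. The proof applies at every energy level below the depth of the well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Model}
Sound in a chamber with one flexible wall is described by a velocity potential
$u$ in the chamber and the displacement $w$ of that wall. When damping and
sources act on both, one is led to the system
\begin{align}\label{PDE}
\begin{cases}
u_{tt}-\Delta u+g_1(u_t)=f(u) &\text{in }\Omega\times(0,T),\\
w_{tt}+\Delta^2w+g_2(w_t)+u_t|_\Gamma=h(w)&\text{in }\Gamma\times(0,T),\\
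u=0&\text{on }\Gamma_0\times(0,T),\\
\partial_\nu u=w_t&\text{on }\Gamma\times(0,T),\\
w=\partial_{\nu_\Gamma}w=0&\text{on }\partial\Gamma\times(0,T),\\
(u,u_t,w,w_t)|_{t=0}=(u_0,u_1,w_0,w_1).
\end{cases}
\end{align}
The chamber $\Omega\subset\R^3$ is a smooth bounded domain with
$\partial\Omega=\overline{\Gamma_0\cup\Gamma}$. The rigid wall $\Gamma_0$ and
the flexible wall $\Gamma$ are disjoint, relatively open, connected and of
positive measure, and $\Gamma$ is flat with a smooth edge. We write $\nu$ and
$\nu_\Gamma$ for the outer normals of $\Omega$ and of the plane domain
$\Gamma$.

Feng, Guo and Rammaha \cite{FGR} showed that solutions starting in the stable
part of the potential well are global. Their main theorem gives exponential or
algebraic decay of the total energy $\E$, according to the behavior of $g_1$
and $g_2$ near zero. We prove both theorems anew. The only result about
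\eqref{PDE} that we quote is the local existence theorem of Becklin and Rammaha
\cite{BR}, which is also the starting point of \cite{FGR}.

Our stabilization estimate has the form
\begin{align}\label{idea}
\tau\E'+V'\le-\sigma\E+\tau^{-b}\quad\text{for every }\tau\ge2,
\qquad\text{where } |V|\le\E .
\end{align}
Here $\sigma>0$, and $b$ is the algebraic rate to be proved; in the exponential
case the last term is absent. We obtain \eqref{idea} by testing the system with
$(u,w)$ and applying one inequality between real numbers under the integral
sign. Since $\tau$ is free, we may take $\tau=2+\varepsilon t$. For small
$\varepsilon$ the product rule gives $(\tau^{b+1}\E+\tau^bV)'\le1$, and hence
$\E(t)=O(t^{-b})$.

\subsection{Literature Overview}
The potential well method is due to Sattinger \cite{S} and Payne and Sattinger
\cite{PS}. The closest work to ours is \cite{FGR}. We keep its setting, its
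multiplier identity, and its idea of absorbing the sources by means of a
constant smaller than one. In \cite{FGR} this constant comes from an auxiliary
invariant subset of the well. The multiplier identity is integrated in time,
and six terms are estimated, with the help of concave majorants and Jensen's
inequality. The result is iterated and compared with a nonlinear ODE by the
lemma of Lasiecka and Tataru \cite{LT}, and a second ODE comparison gives the
algebraic rate. The proof below needs no auxiliary set, concave majorant,
iteration or comparison lemma.

The recent paper \cite{FGR2} treats logarithmic sources and pure power damping,
of order at most five in the wave equation. It obtains decay at every level
below the depth of the well, again from a stabilization estimate without
lower-order terms. We reach these levels through Lemma \ref{lem-well}, a
two-exponent version of a bound that is familiar for a single power source; see
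for instance \cite{GS}.

For scalar wave equations there are three other standard routes to algebraic
decay. They are Nakao's difference inequality \cite{N}, the integral
inequalities of Komornik \cite{K} and Martinez \cite{M} (applied in a potential
well in \cite{L}), and the perturbed energy $\E+\varepsilon\E^\mu\int uu_t\,dx$
of Haraux and Zuazua \cite{HZ,Z} (see also \cite{HT}). Each balances powers of
the energy against powers of the dissipation, and then solves an inequality that
is nonlinear in the energy. Both steps are absent here: \eqref{idea} is linear,
and the rate enters only through the elementary inequality \eqref{scalar}.

The ingredients of \eqref{idea} have antecedents. For constant $\tau$, the
function $\tau\E+V$ is the classical perturbed energy. Multipliers with explicit
time weights were used by Mochizuki and Motai \cite{MM} and Daoulatli \cite{D}
in unbounded domains, and by Pucci and Serrin \cite{PuS} for nonautonomous
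damping. Discarding the velocities below a time-dependent threshold, which is
the effect of the term $\tau^{-b}$, is a device found in \cite{M}. Our
contribution is to combine these ideas so that the full rate of \cite{FGR}
follows from a single integration.

\section{Preliminaries and main results}

\subsection{Notation}
The norms of $L^s(\Omega)$ and $L^s(\Gamma)$ are $\|\cdot\|_s$ and $|\cdot|_s$,
the $L^2$ inner products are $(\cdot,\cdot)_\Omega$ and $(\cdot,\cdot)_\Gamma$,
and $\gamma u$ is the trace of $u$ on $\Gamma$. Let
$H^1_{\Gamma_0}(\Omega)=\{u\in H^1(\Omega):u|_{\Gamma_0}=0\}$ and
\[
X=H^1_{\Gamma_0}(\Omega)\times H^2_0(\Gamma),\qquad
\|U\|_X^2=\|\nabla u\|_2^2+|\Delta w|_2^2\quad\text{for }U=(u,w).
\]
We use the Sobolev and trace inequalities
\begin{align}\label{sob}
\|u\|_6+|\gamma u|_2\le C\|\nabla u\|_2,\qquad |w|_\infty\le C|\Delta w|_2 .
\end{align}
Initial data always satisfy $U_0=(u_0,w_0)\in X$, $u_1\in L^2(\Omega)$ and
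$w_1\in L^2(\Gamma)$.

\subsection{Weak Solutions}
The following hypotheses are those of the potential well theory in \cite{FGR}.
They are in force throughout.

\begin{assumption}\label{ass}\hfill
\begin{description}
\item[Damping terms] $g_1,g_2$ are continuous and nondecreasing on $\R$, and
vanish at $0$. For some $m,r\ge1$ and $\alpha_1,\alpha_2>0$, and all $|s|\ge1$,
\[
\alpha_1|s|^{m}\le|g_1(s)|\le\alpha_2|s|^{m},\qquad
\alpha_1|s|^{r}\le|g_2(s)|\le\alpha_2|s|^{r}.
\]
\item[Source terms] $f=F'$ and $h=H'$, where $F$ and $H$ are nonnegative and
positively homogeneous of degrees $p+1$ and $q+1$, respectively.
\item[Parameters] $1<p\le5$, $q>1$ and $p\frac{m+1}{m}<6$.
\end{description}
\end{assumption}

By homogeneity, $f,h\in C^1(\R)$ with $|f'(s)|\le C|s|^{p-1}$ and
$|h'(s)|\le C|s|^{q-1}$. Moreover, for some $M>0$,
\begin{align}\label{hom}
\begin{aligned}
sf(s)&=(p+1)F(s),&\qquad F(s)&\le M|s|^{p+1},\\
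sh(s)&=(q+1)H(s),& H(s)&\le M|s|^{q+1}.
\end{aligned}
\end{align}

\begin{defn}\label{def-weak}
A \emph{weak solution} of \eqref{PDE} on $[0,T]$ is a pair
$U=(u,w)\in C([0,T];X)$ with
\begin{align*}
u_t&\in C([0,T];L^2(\Omega))\cap L^{m+1}(\Omega\times(0,T)),\\
w_t&\in C([0,T];L^2(\Gamma))\cap L^{r+1}(\Gamma\times(0,T)),
\end{align*}
which takes the initial data and satisfies, for every $t\in[0,T]$,
\begin{align}
(u_t,\phi)_\Omega\Big|_0^t
&=\int_0^t\Big[(u_t,\phi_t)_\Omega-(\nabla u,\nabla\phi)_\Omega
+(w_t,\gamma\phi)_\Gamma\notag\\
&\hspace{3cm}+\int_\Omega\big(f(u)-g_1(u_t)\big)\phi\,dx\Big]ds,\label{wave}\\
(w_t+\gamma u,\psi)_\Gamma\Big|_0^t
&=\int_0^t\Big[(w_t+\gamma u,\psi_t)_\Gamma-(\Delta w,\Delta\psi)_\Gamma\notag\\
&\hspace{3cm}+\int_\Gamma\big(h(w)-g_2(w_t)\big)\psi\,d\Gamma\Big]ds.\label{plate}
\end{align}
The test functions are all $(\phi,\psi)\in C([0,T];X)$ such that
$\phi\in L^{m+1}(\Omega\times(0,T))$, $\phi_t\in L^1(0,T;L^2(\Omega))$ and
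$\psi_t\in L^1(0,T;L^2(\Gamma))$.
\end{defn}

The quadratic energy and the rate of dissipation are
\begin{align*}
E(t)&=\tfrac12\big(\|u_t\|_2^2+|w_t|_2^2+\|U\|_X^2\big),\\
D(t)&=\int_\Omega g_1(u_t)u_t\,dx+\int_\Gamma g_2(w_t)w_t\,d\Gamma\ge0 .
\end{align*}

\begin{thm}[{\bf Local weak solutions \cite{BR}}]\label{thm-local}
Under Assumption \ref{ass}, system \eqref{PDE} has a weak solution on an
interval $[0,T_0]$, where $T_0>0$ depends on the data only through an upper
bound for $E(0)$. On this interval,
\begin{align}\label{energy}
E(t)+\int_0^tD\,ds
=E(0)+\int_0^t\Big[\int_\Omega f(u)u_t\,dx+\int_\Gamma h(w)w_t\,d\Gamma\Big]ds .
\end{align}
\end{thm}

From now on, a \emph{solution} is a weak solution that satisfies
\eqref{energy}. Uniqueness is not used.

\subsection{Potential Well}
For $U=(u,w)\in X$, define the potential energy $\J$ and the ratio $R$ by
\begin{align*}
\J(U)&=\frac12\|U\|_X^2-\int_\Omega F(u)\,dx-\int_\Gamma H(w)\,d\Gamma,\\
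R(U)&=\frac{1}{\|U\|_X^{2}}
\Big[(p+1)\int_\Omega F(u)\,dx+(q+1)\int_\Gamma H(w)\,d\Gamma\Big],
\qquad R(0)=0 .
\end{align*}
Let $K_1,K_2$ be the best constants in
$\|u\|_{p+1}^{p+1}\le K_1\|\nabla u\|_2^{p+1}$ and
$|w|_{q+1}^{q+1}\le K_2|\Delta w|_2^{q+1}$. The two integrals above are
continuous on $X$ by \eqref{sob} and \eqref{hom}, and
\begin{align}\label{Rbound}
0\le R(U)\le(p+1)MK_1\|U\|_X^{p-1}+(q+1)MK_2\|U\|_X^{q-1}.
\end{align}
Thus $R$ is continuous on all of $X$, including the origin. In terms of $R$,
the Nehari manifold, the depth of the well and the stable set of \cite{FGR} are
\[
\N=\{R=1\},\qquad d=\inf_{\N}\J,\qquad \W_1=\{\J<d,\ R<1\}.
\]
(If both sources vanish, then $R\equiv0$ and $d=\infty$.) Put
$c=\min\{p+1,q+1\}>2$.

\begin{lem}\label{lem-well}
The depth $d$ is positive, and every $U\in X$ with $R(U)\le1$ satisfies
\begin{align}\label{well}
\J(U)\ge\frac{c-2}{2c}\|U\|_X^2,\qquad
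R(U)\le\Big(\frac{\J(U)}{d}\Big)^{\frac{c-2}{2}} .
\end{align}
\end{lem}

\begin{proof}
The first inequality follows from
$\J(U)\ge\big(\frac12-\frac1cR(U)\big)\|U\|_X^2$. It gives $d>0$, because $\N$
is closed and does not contain $0$. For the second we may assume $R(U)>0$. By
homogeneity,
\[
R(\mu U)\ge\mu^{c-2}R(U),\qquad \J(\mu U)\le\mu^2\J(U)\qquad\text{for }\mu\ge1.
\]
Hence $R(\mu U)=1$ for some $\mu\ge1$. For this $\mu$ we have
$R(U)\le\mu^{2-c}$ and $d\le\mu^2\J(U)$, and the claim follows.
\end{proof}

\subsection{Total energy}
The total energy of a solution is
\[
\E(t)=\tfrac12\big(\|u_t(t)\|_2^2+|w_t(t)|_2^2\big)+\J(U(t)).
\]
The functions $\partial_tF(u)=f(u)u_t$ and $\partial_tH(w)=h(w)w_t$ are
integrable in space and time, by \eqref{sob} and $p\frac{m+1}m<6$. So
\eqref{energy} says that $\E$ is absolutely continuous on bounded intervals and
\begin{align}\label{dE}
\E'=-D\le0\quad\text{almost everywhere}.
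\end{align}

\subsection{Main Results}
We refer to the results of \cite{FGR} by their numbers in the arXiv version.
The first statement is \cite[Theorem 2.10]{FGR}.

\begin{thm}[{\bf Global existence}]\label{thm-global}
Let Assumption \ref{ass} hold, and let $U_0\in\W_1$ and $\E(0)<d$. Then
\eqref{PDE} has a global solution. Every solution with these data satisfies, at
all times,
\begin{enumerate}[(i)]
\item $\J(U(t))\le\E(t)\le\E(0)<d$;
\item $U(t)\in\W_1$;
\item $E(t)<\frac{cd}{c-2}$;
\item $\frac{c-2}{c}E(t)\le\E(t)\le E(t)$.
\end{enumerate}
\end{thm}

The decay rate is governed by an exponent $\beta\ge1$ such that
\begin{align}\label{origin}
\big(s^2+g_i(s)^2\big)^\beta\le C\,g_i(s)s\qquad\text{for }|s|<1,\ i=1,2 .
\end{align}
The rates in \cite[Section 4.1]{FGR} are defined for damping terms with
$|g_i(s)|$ comparable to $|s|^{\kappa_i}$ on $(-1,1)$, for some $\kappa_i>0$.
Then $s^2+g_i(s)^2\le C|s|^{2\min\{1,\kappa_i\}}$ and
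$|s|^{\kappa_i+1}\le Cg_i(s)s$ there, so \eqref{origin} holds with
\[
\beta=\max_{i=1,2}\frac{\kappa_i+1}{2\min\{1,\kappa_i\}} .
\]
This is the exponent $\beta$ of \cite[Section 4.1]{FGR}. It equals $1$ exactly
when both damping terms are linearly bounded near the origin, that is, when
$\kappa_1=\kappa_2=1$.

\begin{thm}[{\bf Energy decay rates}]\label{thm-decay}
Let Assumption \ref{ass} and \eqref{origin} hold, and fix $0<d_0<d$. Let $U$ be
a global solution with $U_0\in\W_1$ and $\E(0)\le d_0$. If $m>5$, suppose also
that $\|u(t)\|_{\frac32(m-1)}\le B$ for almost every $t>0$.
\begin{enumerate}[(i)]
\item If $\beta=1$, then
\[
\frac{c-2}{c}E(t)\le\E(t)\le3\,\E(0)\,e^{-at}\qquad\text{for all }t\ge0 .
\]
\item If $\beta>1$ and $b=(\beta-1)^{-1}$, then
\[
\frac{c-2}{c}E(t)\le\E(t)\le C(1+t)^{-b}\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
The constants $a,C>0$ depend only on the system, on $\beta$ and $d_0$, and on
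$B$ if $m>5$.
\end{thm}

\begin{rmk}\label{rmk-compare}
Theorem \ref{thm-decay} contains \cite[Theorem 2.12]{FGR}, as we now check; this
remark is not used in the proofs. Let
$\Lambda(s)=\frac12s^2-MK_1s^{p+1}-MK_2s^{q+1}$, and let $s^*$ be its maximum
point on $(0,\infty)$. The data in \cite{FGR} satisfy $\|U_0\|_X\le s^*-\delta$
and $\E(0)\le\Lambda(s^*-\delta)$ for a small $\delta>0$. Since
$\Lambda'(s^*)=0$, the right side of \eqref{Rbound} equals $1$ when
$\|U\|_X=s^*$, and so $R(U_0)<1$. Hence Theorem \ref{thm-decay} applies with
$d_0=\Lambda(s^*)$, provided that $\Lambda(s^*)<d$.

To see this, let $U\in\N$. The function $\mu\mapsto\J(\mu U)$ has derivative
$\mu\|U\|_X^2(1-R(\mu U))$, so it is largest on $(0,\infty)$ at $\mu=1$. Put
$A_1=MK_1(s^*)^{p+1}$, $A_2=MK_2(s^*)^{q+1}$ and
$\lambda=\|\nabla u\|_2^2/\|U\|_X^2\in[0,1]$. Then
\[
\J(U)\ge\J\Big(\frac{s^*U}{\|U\|_X}\Big)
\ge\frac{(s^*)^2}{2}-\lambda A_1-(1-\lambda)A_2
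\ge\Lambda(s^*)+\min\{A_1,A_2\},
\]
so $d>\Lambda(s^*)$. In particular our constants are independent of $\delta$,
and for $m\le5$ they are independent of the data. For $m>5$ they depend on $B$,
as do those of \cite{FGR}, through the choice of $\varepsilon$ in the proof of
Lemma 4.1 there. The further hypotheses $p<5$ and $u_0\in L^{m+1}(\Omega)$ of
\cite{FGR} are not used.
\end{rmk}

\section{Global existence of potential well solutions}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Let $U$ be a solution on $[0,T]$. Claim (i) follows from \eqref{dE}. The
continuous function $R(U(t))$ starts below $1$, and it never equals $1$ because
$\J(U(t))<d$. This proves (ii). Claim (iv) follows from the first inequality in
\eqref{well} and from $F,H\ge0$. By (i) and (iv),
$E(t)\le\frac{c}{c-2}\E(0)$, which gives (iii).

The last bound does not depend on $T$. Since \eqref{wave}, \eqref{plate} and
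\eqref{energy} add over adjacent time intervals, Theorem \ref{thm-local}
extends the solution by steps of a fixed length to $[0,\infty)$.
\end{proof}

\section{Energy Decay Rates}

In this section the hypotheses of Theorem \ref{thm-decay} hold, and constants
depend only on the quantities listed there. When $\beta=1$ we set $b=\infty$,
so that $\tau^{-b}=0$ for $\tau\ge2$.

\subsection{A pointwise inequality for the damping terms}
The next lemma handles the kinetic, coupling and damping terms together.

\begin{lem}\label{lem-point}
Let $(g,k)$ be $(g_1,m)$ or $(g_2,r)$. For each $\eta\in(0,1)$ there is a
constant $C_\eta$ such that, for all $v,z\in\R$ and all $\tau\ge2$,
\begin{align}\label{point}
v^2+|g(v)z|\le\eta\big(z^2+|z|^{k+1}\big)+C_\eta\big(\tau g(v)v+\tau^{-b}\big).
\end{align}
\end{lem}

\begin{proof}
If $|v|\ge1$, Assumption \ref{ass} gives $v^2\le\alpha_1^{-1}g(v)v$ and
$|g(v)|^{\frac{k+1}{k}}\le\alpha_2^{1/k}g(v)v$. By Young's inequality, the left
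side of \eqref{point} is at most $\eta|z|^{k+1}+C_\eta g(v)v$.

If $|v|<1$, the left side is at most $\eta z^2+y/\eta$, where $y=v^2+g(v)^2$.
We have
\begin{align}\label{scalar}
y\le\tau y^\beta+\tau^{-b}.
\end{align}
Indeed, this is clear if $\beta=1$ or $y\le\tau^{-b}$, and otherwise
$\tau y^{\beta-1}>1$. Finally, $y^\beta\le Cg(v)v$ by \eqref{origin}.
\end{proof}

\subsection{A stabilization estimate}

\begin{lem}\label{lem-stab}
There are a constant $\sigma>0$ and a locally absolutely continuous function
$V$ on $[0,\infty)$, with $|V|\le\E$, such that for almost every $t$,
\begin{align}\label{stab}
\tau\E'(t)+V'(t)\le-\sigma\E(t)+\tau^{-b}\qquad\text{for all }\tau\ge2 .
\end{align}
\end{lem}

\begin{proof}
By Theorem \ref{thm-global} and Lemma \ref{lem-well}, at all times
\begin{align}\label{theta}
\|U\|_X^2\le\frac{2cd_0}{c-2},\qquad
1-R(U)\ge\theta:=1-\Big(\frac{d_0}{d}\Big)^{\frac{c-2}{2}}\in(0,1].
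\end{align}
The first bound and \eqref{sob} give, for almost every $t$,
\begin{align}\label{low}
\|u\|_2^2+\|u\|_{m+1}^{m+1}+|w|_2^2+|w|_{r+1}^{r+1}\le C_1\|U\|_X^2 .
\end{align}
For $m>5$ we have used here that
$\|u\|_{m+1}^{m+1}\le\|u\|_{\frac32(m-1)}^{m-1}\|u\|_6^2\le B^{m-1}\|u\|_6^2$.

In particular, $(\phi,\psi)=(u,w)$ is admissible in Definition \ref{def-weak}.
Add \eqref{wave} and \eqref{plate} for this choice and use \eqref{hom}. We find
that
\[
\rho:=(u_t,u)_\Omega+(w_t+\gamma u,w)_\Gamma
\]
is locally absolutely continuous, and that almost everywhere
\begin{align}\label{rho}
\rho'={}&\|u_t\|_2^2+|w_t|_2^2-\big(1-R(U)\big)\|U\|_X^2
+2(\gamma u,w_t)_\Gamma\notag\\
&-\int_\Omega g_1(u_t)u\,dx-\int_\Gamma g_2(w_t)w\,d\Gamma .
\end{align}

Fix a time at which \eqref{dE}, \eqref{low} and \eqref{rho} hold. We use
\eqref{theta}, the bound $\E\le E$, and the trace estimate
$2(\gamma u,w_t)_\Gamma\le\frac\theta4\|U\|_X^2+C|w_t|_2^2$ to get
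\begin{align*}
\rho'+\theta\E\le-\frac\theta4\|U\|_X^2
&+C_2\int_\Omega\big(u_t^2+|g_1(u_t)u|\big)\,dx\\
&+C_2\int_\Gamma\big(w_t^2+|g_2(w_t)w|\big)\,d\Gamma .
\end{align*}
Apply Lemma \ref{lem-point} to both integrands, with $\eta$ so small that
$C_1C_2\eta\le\theta/4$. By \eqref{low}, the terms with the factor $\eta$ are
absorbed by $-\frac\theta4\|U\|_X^2$. Since $\Omega$ and $\Gamma$ have finite
measure, there remains
\[
\rho'+\theta\E\le K\big(\tau D+\tau^{-b}\big)\qquad\text{for all }\tau\ge2,
\]
with $K$ independent of $t$ and $\tau$. By \eqref{sob} and Theorem
\ref{thm-global}(iv), we may enlarge $K$ so that also $|\rho|\le K\E$ at all
times. As $D=-\E'$, the lemma follows with $V=\rho/K$ and $\sigma=\theta/K$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm-decay}}

\begin{proof}[Proof of Theorem \ref{thm-decay}]
The lower bounds for $\E$ are Theorem \ref{thm-global}(iv).

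(i) Let $L=2\E+V$, so that $\E\le L\le3\E$. By \eqref{stab} with $\tau=2$, we
have $L'\le-\sigma\E\le-\frac\sigma3L$ almost everywhere. Hence
$\E(t)\le3\E(0)e^{-\sigma t/3}$.

(ii) Let
\[
\varepsilon=\frac{\sigma}{2b+1},\qquad \tau(t)=2+\varepsilon t,\qquad
L=\tau^{b+1}\E+\tau^bV .
\]
The exceptional set of times in \eqref{stab} does not depend on $\tau$, so we
may use \eqref{stab} with $\tau=\tau(t)$. Together with $|V|\le\E$, it gives
almost everywhere
\begin{align*}
L'&=\tau^b(\tau\E'+V')+\varepsilon\tau^b\Big((b+1)\E+\frac{bV}{\tau}\Big)\\
&\le1-\sigma\tau^b\E+\varepsilon(2b+1)\tau^b\E=1 .
\end{align*}
Thus $L(t)\le L(0)+t$. Since $L\ge\frac12\tau^{b+1}\E$ and
$L(0)\le3\cdot2^b\E(0)$, we conclude that
\[
\E(t)\le\frac{6\cdot2^b\,\E(0)+2t}{(2+\varepsilon t)^{b+1}}
\le\frac{C}{(1+t)^b}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
A.~R. Becklin and M.~A. Rammaha.
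\newblock Hadamard well-posedness for a structure acoustic model with a
supercritical source and damping terms.
\newblock {\em Evol. Equ. Control Theory}, 10(4):797--836, 2021.

\bibitem{D}
M.~Daoulatli.
\newblock Energy decay rates for solutions of the wave equations with nonlinear
damping in exterior domain.
\newblock arXiv:1207.7336, 2012.

\bibitem{FGR}
B.~Feng, Y.~Guo, and M.~A. Rammaha.
\newblock On the asymptotic behavior of solutions to a structure acoustics
model.
\newblock arXiv:2202.09656, 2022. Published in {\em J. Differential Equations},
372:315--347, 2023.

\bibitem{FGR2}
B.~Feng, Y.~Guo, and M.~A. Rammaha.
\newblock On a structural acoustic model with logarithmic supercritical source
terms.
\newblock arXiv:2605.30681, 2026.

\bibitem{GS}
S.~Gerbi and B.~Said-Houari.
\newblock Exponential decay for solutions to semilinear damped wave equation.
\newblock arXiv:0812.3637, 2008.

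\bibitem{HT}
A.~Haraux and L.~Tebou.
\newblock Energy decay estimates for the wave equation with supercritical
nonlinear damping.
\newblock arXiv:2204.11494, 2022.

\bibitem{HZ}
A.~Haraux and E.~Zuazua.
\newblock Decay estimates for some semilinear damped hyperbolic problems.
\newblock {\em Arch. Rational Mech. Anal.}, 100:191--206, 1988.

\bibitem{K}
V.~Komornik.
\newblock {\em Exact controllability and stabilization. The multiplier method}.
\newblock Masson, Paris; Wiley, Chichester, 1994.

\bibitem{LT}
I.~Lasiecka and D.~Tataru.
\newblock Uniform boundary stabilization of semilinear wave equations with
nonlinear boundary damping.
\newblock {\em Differential Integral Equations}, 6(3):507--533, 1993.

\bibitem{L}
M.~Liao.
\newblock Decay rates for a variable-coefficient wave equation with nonlinear
time-dependent damping.
\newblock arXiv:2304.11522, 2023.

\bibitem{M}
P.~Martinez.
\newblock A new method to obtain decay rate estimates for dissipative systems.
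\newblock {\em ESAIM Control Optim. Calc. Var.}, 4:419--444, 1999.

\bibitem{MM}
K.~Mochizuki and T.~Motai.
\newblock On energy decay-nondecay problems for wave equations with nonlinear
dissipative term in $\R^N$.
\newblock {\em J. Math. Soc. Japan}, 47(3):405--421, 1995.

\bibitem{N}
M.~Nakao.
\newblock A difference inequality and its application to nonlinear evolution
equations.
\newblock {\em J. Math. Soc. Japan}, 30(4):747--762, 1978.

\bibitem{PS}
L.~E. Payne and D.~H. Sattinger.
\newblock Saddle points and instability of nonlinear hyperbolic equations.
\newblock {\em Israel J. Math.}, 22(3-4):273--303, 1975.

\bibitem{PuS}
P.~Pucci and J.~Serrin.
\newblock Asymptotic stability for non-autonomous dissipative wave systems.
\newblock {\em Comm. Pure Appl. Math.}, 49:177--216, 1996.

\bibitem{S}
D.~H. Sattinger.
\newblock On global solution of nonlinear hyperbolic equations.
\newblock {\em Arch. Rational Mech. Anal.}, 30:148--172, 1968.

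\bibitem{Z}
E.~Zuazua.
\newblock Stability and decay for a class of nonlinear hyperbolic problems.
\newblock {\em Asymptotic Anal.}, 1(2):161--185, 1988.

\end{thebibliography}
\end{document}
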